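\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{float}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\Pr}{\mathop{\bf Pr\/}}
\newcommand{\E}{\mathop{\bf E\/}}
\newcommand{\OPT}{\textnormal{OPT}}
\newcommand{\ALG}{\textnormal{ALG}}
\newcommand{\val}{\textnormal{value}}
\newcommand{\Greedy}{\textnormal{Greedy}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calS}{\mathcal{S}}

\title{Solution Portfolios from Subsampled Greedy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we revisit the problem of constructing solution portfolios over a matroid. Every element is active independently with a known probability, and $k$ independent sets must be fixed in advance so that the best of them contains many active elements in expectation. Drygala, Lattanzi, Maggiori, Stouras, Svensson and Vassilvitskii proved that this problem has a polynomial-time constant-factor approximation.

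We give a short and elementary proof of their theorem. Our algorithm runs Greedy $k$ times, each time on a random sample of the ground set whose density is itself random. It is a $1/13$-approximation, and it only needs to know the order of the probabilities. The analysis has no contention resolution scheme and no concentration inequality, and it uses the matroid augmentation axiom once.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

When an optimization problem has to be solved repeatedly on inputs from a known distribution, one can prepare a few solutions beforehand and answer each input with the best of them. Drygala, Lattanzi, Maggiori, Stouras, Svensson and Vassilvitskii~\cite{DLM} call such a list a \emph{portfolio}, and ask how well the best portfolio of size $k$ can be approximated when the feasible solutions are too many to enumerate.

Their main result concerns matroids whose elements take independent $0$-$1$ values. For example, the links of a network may be up independently with known probabilities, and we may want $k$ spanning trees such that one of them has many working links. For every matroid, they obtain a constant fraction of the optimal value in polynomial time.

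The proof in~\cite{DLM} is long. After three reductions, it extracts a sequence of disjoint bases and aligns them by exchange bijections. For every prefix of the sequence it samples two portfolios, makes them feasible with a contention resolution scheme, and estimates their values. The analysis treats likely and unlikely elements separately, applies contention resolution under conditioning, and relies on concentration of the rank function and on several comparisons of Poisson binomial variables. We show that the result can be reached without these steps.

\subsection{Our contributions}

Our main contribution is a new proof of the main theorem of~\cite{DLM}, for all matroids, all probabilities and all $k$. It consists of four short lemmas, and the only outside result it needs is Jensen's inequality. The theorem in~\cite{DLM} is phrased in terms of a particular algorithm. We prove the same guarantee for a simpler algorithm, and do not re-analyze theirs.

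The simpler argument also gives more. The approximation ratio is $1/13$, whereas the unoptimized constants of~\cite{DLM} multiply to less than $10^{-4}$. The algorithm makes at most $nk$ independence queries on a ground set of size $n$. It never evaluates a portfolio, and it uses the probabilities only to sort the elements. Finally, the proof extends to matchings and to intersections of matroids (Appendix~\ref{app:systems}).

Section~\ref{sec:overview} explains the ideas, and Section~\ref{sec:main} contains the algorithm and its analysis.

\subsection{Related work}

Earlier work relates to ours in three ways. The first is the study of portfolios, which goes back to the segmentation problems of Kleinberg, Papadimitriou and Raghavan~\cite{KPR}. The closest paper is~\cite{DLM}, and we know of no other proof of its theorem. We keep two of its ideas: to condition on the active elements, so that the values of the sampled solutions become independent, and to bound the optimum separately inside and outside a set of likely elements. The model has since been applied to retrieval-augmented generation~\cite{SCLS}, where the candidate solutions are listed explicitly.

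The second is the selection of $k$ random variables with a large expected maximum~\cite{KR,MNPR}. In that setting the candidates form an explicit list of independent variables. Our candidates are exponentially many, and they are correlated through their common elements.

The third is the analysis of Greedy, from which we borrow our tools. Running Greedy on a random sample is central to the work of Karger, Klein and Tarjan~\cite{KKT} on spanning trees and of Karger~\cite{Kar} on matroids, and it is used for submodular maximization by Feldman, Harshaw and Karbasi~\cite{FHK}. Lemma~\ref{lem:deferred} is the deferred-decisions argument behind the sampling lemma of~\cite{KKT}. The element-by-element comparison in Lemma~\ref{lem:certificate} is due to Gale~\cite{Gale}, and its version for independence systems follows Korte and Hausmann~\cite{KH}. Lemma~\ref{lem:max} is a standard factorial moment bound, in the style of Schmidt, Siegel and Srinivasan~\cite{SSS}. Guessing an unknown integer with geometric probabilities is also a standard device. What we add is the choice of sampling rates and the \emph{guided run} of Section~\ref{sec:guided}, which is compared with both the algorithm and the optimum.

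\section{Problem statement and preliminaries}

\subsection{Matroid Portfolio Optimization}

An instance consists of a matroid $M=(E,\calI)$, accessed through an independence oracle, an integer $k\ge1$, and a probability $p_x$ for each $x\in E$. The set $A\sim\calD$ of \emph{active} elements contains each $x$ independently with probability $p_x$. A \emph{portfolio} is a list $\calS=(S_1,\dots,S_k)$ of members of $\calI$, not necessarily distinct, and
\[
\val(\calS)=\E_{A\sim\calD}\Big[\max_{i\in[k]}|S_i\cap A|\Big],
\]
where $[j]=\{1,\dots,j\}$. We write $(O_1,\dots,O_k)$ for a portfolio of maximum value and $\OPT$ for that value. As in~\cite{DLM}, a randomized algorithm is a \emph{$c$-approximation} if, on every instance, it always returns a portfolio $\calS$ and $\E_{\ALG}[\val(\calS)]\ge c\cdot\OPT$. Here $\E_{\ALG}$ averages over the coins of the algorithm.

\subsection{Preliminaries}

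We write $S+x$ for $S\cup\{x\}$ and $p(S)$ for $\sum_{x\in S}p_x$.

\begin{definition}
Let $E$ be finite. The pair $(E,\calI)$ is a \emph{matroid} if $\calI$ is a nonempty family of subsets of $E$ that is closed under taking subsets and satisfies the \emph{augmentation axiom}: whenever $I,J\in\calI$ and $|J|>|I|$, some $x\in J\setminus I$ has $I+x\in\calI$. The members of $\calI$ are called \emph{independent}.
\end{definition}

Throughout, we number the elements so that
\[
E=[n]\qquad\text{and}\qquad p_1\ge p_2\ge\dots\ge p_n .
\]
For $R\subseteq E$, the set $\Greedy(R)$ is built by starting from the empty set, scanning $x=1,\dots,n$, and adding $x$ whenever $x\in R$ and the result is independent. A \emph{$q$-sample} is a random subset of $E$ that contains each element independently with probability $q$. We call $q$ the \emph{rate} of the sample.

\section{Overview of our Techniques}\label{sec:overview}

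Each of our solutions is $\Greedy(R)$ for a $q$-sample $R$, so it is feasible by construction. This section explains informally how the rate is chosen and how the solutions are compared with the optimum.

\subsection{Natural approaches that fail}

No single rate suits all instances. Consider the uniform matroid of rank one on $k$ elements, each active with probability $1/k$. The optimum uses every element and has constant value. With a constant rate, however, the $k$ solutions contain only $O(\log k)$ distinct elements in expectation. On the other hand, suppose that all sets are independent, all elements are always active, and $n$ is very large. Then rate $q$ collects only about a $q$ fraction of the optimum. The rate must therefore depend on the instance, and we will see that it only has to depend on $k$ and $\OPT$.

\subsection{Main ideas}

\paragraph{Turning repetitions into advice.} At rate $q=k^{-1/t}$, any $t$ given elements all lie in the sample with probability $1/k$. Thus $k$ repetitions can imitate one run of Greedy that sees $A$ and may force up to $t$ active elements into its sample. We call this the guided run. It remains to show that, for $t\approx\OPT/2$, the guided run collects $\Omega(\OPT)$ active elements in expectation.

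\paragraph{Bounding the optimum by the same run.} If the guided run finds $t$ active elements, it has done well enough. Otherwise it scans the whole ground set, and every element that it could not add was blocked by more likely ones. This bounds $\OPT$ by three statistics of the run. The expectation of each is a known multiple of the expected number of active elements collected.

\paragraph{Guessing the optimum.} The algorithm does not know $t$, so each repetition guesses it, and is correct with probability $2^{-t}$. Doubling the rate makes the $t$ forced elements $2^t$ times more likely to be sampled, which exactly pays for the guess. These ideas give the following form of the main theorem of~\cite{DLM}.

\begin{theorem}\label{thm:main}
For every matroid, every $k\ge1$ and every product distribution $\calD$, Algorithm~\ref{alg:main} is a $1/13$-approximation. It makes at most $nk$ independence queries and runs in time polynomial in the size of the input and in $k$.
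\end{theorem}

\section{An $O(1)$ approximation for all Matroids}\label{sec:main}

\subsection{Description of the algorithm}

For each integer $\tau\ge1$, define the rate
\[
q_\tau=\min\{1,\;2k^{-1/\tau}\}.
\]

\begin{algorithm}[H]
\caption{Portfolio from subsampled Greedy}\label{alg:main}
\begin{algorithmic}
\For{$i=1,\dots,k$, independently}
    \State Draw an integer $T\ge1$ with $\Pr[T=\tau]=2^{-\tau}$
    \State Draw a $q_T$-sample $R_i$
    \State $S_i\gets\Greedy(R_i)$
\EndFor
\State \Return $\calS=(S_1,\dots,S_k)$
\end{algorithmic}
\end{algorithm}

We use two properties of the rates. For every $\tau\ge1$,
\begin{align}
k^{1/\tau}\,q_\tau&\le 2,\label{eq:small}\\
\Pr[q_T=q_\tau]\cdot q_\tau^{\,\tau}&\ge 1/k.\label{eq:large}
\end{align}
The first is immediate. If $q_\tau<1$, the second follows from $\Pr[T=\tau]\cdot q_\tau^{\,\tau}=2^{-\tau}\cdot2^\tau/k$. If $q_\tau=1$, let $L$ be the least positive integer with $2^L\ge k$. Then $\Pr[q_T=1]=\Pr[T\ge L]=2^{1-L}\ge1/k$.

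\subsection{The guided run}\label{sec:guided}

There is nothing to prove if $\OPT=0$. Otherwise, we fix
\[
t=\lceil\OPT/2\rceil\ge1\qquad\text{and}\qquad q=q_t .
\]
The following process appears only in the analysis.

\begin{definition}[Guided run]
Draw $A\sim\calD$ and, independently, a $q$-sample $R$. Start with $C=G=\emptyset$ and scan $x=1,\dots,n$. Whenever $G+x\in\calI$, add $x$ to $C$, and add it to $G$ as well if $x\in A\cup R$. Stop as soon as $|G\cap A|=t$, or when the scan ends.
\end{definition}

From now on, $C$ and $G$ denote the final sets. Thus $C$ consists of the elements that the run was able to add, and $G=C\cap(A\cup R)$ consists of those that it did add. The number of active elements collected is
\[
Y=|G\cap A|=|C\cap A|\le t .
\]

\subsection{Analysis}

Our analysis has two steps.
\begin{description}
\item[(Step 1)] $\E_{\ALG}[\val(\calS)]\ge(1-1/e)\E[Y]$.
\item[(Step 2)] $\E[Y]\ge\OPT/8$.
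\end{description}

\subsubsection{Step 1: The portfolio imitates the guided run}

\begin{lemma}\label{lem:imitate}
$\E_{\ALG}[\val(\calS)]\ge(1-1/e)\E[Y]$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:imitate}]
Fix the outcome of $A$ and an integer $j\ge1$. All probabilities in this proof are conditional on $A$. Let $\pi=\Pr[Y\ge j]$.

The guided run depends on $R$ only through $R\setminus A$. Given $R\setminus A$, the set $G$ is therefore fixed, and its inactive elements lie in $R$. Its $Y$ active elements all lie in $R$ with probability $q^Y\ge q^t$. Hence
\[
\Pr[\,Y\ge j\text{ and }G\subseteq R\,]\ge q^t\pi .
\]
If $G\subseteq R$, the guided run never adds an element outside $R$. By induction on the scan, it then makes the same decisions as $\Greedy(R)$ until it stops. In that case $G\subseteq\Greedy(R)$, and so $|\Greedy(R)\cap A|\ge Y$.

Each iteration of Algorithm~\ref{alg:main} uses rate $q$ with probability $\Pr[q_T=q]$. By~\eqref{eq:large}, for every $i\in[k]$,
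\[
\Pr\big[|S_i\cap A|\ge j\big]\ge\Pr[q_T=q]\cdot q^t\pi\ge\pi/k .
\]
Since $A$ is fixed, these $k$ events are independent. Therefore
\[
\Pr\Big[\max_{i\in[k]}|S_i\cap A|\ge j\Big]\ge1-(1-\pi/k)^k\ge1-e^{-\pi}\ge(1-1/e)\,\pi,
\]
where the last inequality is the concavity of $1-e^{-\pi}$ on $[0,1]$. Summing over $j\ge1$ and averaging over $A$ proves the lemma.
\end{proof}

\subsubsection{Step 2: The guided run competes with the optimum}

We begin by expressing two statistics of the run in terms of $\E[Y]$.

\begin{lemma}\label{lem:deferred}
$\E[p(C)]=\E[Y]$ and $\E[p(C\cap R)]=q\E[Y]$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:deferred}]
The event $x\in C$ is determined by $A\cap[x-1]$ and $R\cap[x-1]$. It is thus independent of the event $x\in A$ and of the event $x\in R$. As $Y=|C\cap A|$, we get
\[
\E[Y]=\sum_{x}p_x\Pr[x\in C]=\E[p(C)]
\qquad\text{and}\qquad
\E[p(C\cap R)]=\sum_x p_x\,q\Pr[x\in C]=q\E[Y].\qedhere
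\]
\end{proof}

Next, we bound the value of any $k$ fixed sets with small expectations.

\begin{lemma}\label{lem:max}
If $U_1,\dots,U_k\subseteq E$ satisfy $p(U_i)\le\mu$ for all $i$, then
\[
\E_{A'\sim\calD}\Big[\max_{i\in[k]}|U_i\cap A'|\Big]\le t-1+k^{1/t}\mu .
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:max}]
Let $N_i$ be the number of ordered $t$-tuples of distinct elements of $U_i\cap A'$. Elements are active independently, so $\E[N_i]\le p(U_i)^t\le\mu^t$. A set of size $z\ge t$ has at least $(z-t+1)^t$ such tuples. Hence $|U_i\cap A'|\le t-1+N_i^{1/t}$, an inequality that is trivial when $|U_i\cap A'|<t$. By Jensen's inequality,
\[
\E\Big[\max_{i\in[k]}|U_i\cap A'|\Big]\le t-1+\E\Big[\Big(\sum_{i\in[k]}N_i\Big)^{1/t}\Big]\le t-1+(k\mu^t)^{1/t}.\qedhere
\]
\end{proof}

The last lemma shows that every outcome of the guided run gives an upper bound on $\OPT$.

\begin{lemma}\label{lem:certificate}
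For every outcome of $A$ and $R$,
\[
\OPT/2\le Y+p(C)+k^{1/t}\,p(C\cap R).
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:certificate}]
Fix $A$ and $R$. If $Y=t$, the claim holds because $t\ge\OPT/2$. Suppose then that $Y<t$. The run scanned all of $E$, so
\begin{equation}\label{eq:blocked}
(G\cap[x-1])+x\notin\calI\qquad\text{for every }x\notin C .
\end{equation}
For each solution $O_i$ of the optimal portfolio and each $j\in[n]$, we claim that
\begin{equation}\label{eq:prefix}
|(O_i\setminus C)\cap[j]|\le|G\cap[j]| .
\end{equation}
If not, the augmentation axiom gives an $x\in(O_i\setminus C)\cap[j]$ with $(G\cap[j])+x\in\calI$. This contradicts~\eqref{eq:blocked}, since subsets of independent sets are independent.

By~\eqref{eq:prefix}, if $x$ is the $m$-th smallest element of $O_i\setminus C$, then $G$ has an $m$-th smallest element $\phi_i(x)$, and $\phi_i(x)\le x$. So $\phi_i\colon O_i\setminus C\to G$ is an injection with $p_x\le p_{\phi_i(x)}$. It maps at most $Y$ elements into $A$. Let $U_i$ be the set of the remaining elements of $O_i\setminus C$. These are mapped into $G\setminus A\subseteq C\cap R$, and so
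\[
p(U_i)\le p(C\cap R).
\]

We have covered $O_i$ by the set $C$, at most $Y$ further elements, and the set $U_i$. We now evaluate the optimal portfolio on a fresh sample $A'\sim\calD$, keeping $C$, $Y$ and the sets $U_i$ fixed:
\begin{align*}
\OPT=\E_{A'\sim\calD}\Big[\max_{i\in[k]}|O_i\cap A'|\Big]
&\le\E_{A'\sim\calD}\Big[\,|C\cap A'|+Y+\max_{i\in[k]}|U_i\cap A'|\Big]\\
&\le p(C)+Y+(t-1)+k^{1/t}\,p(C\cap R),
\end{align*}
where the second inequality is Lemma~\ref{lem:max} with $\mu=p(C\cap R)$. The claim follows because $t-1<\OPT/2$.
\end{proof}

The main theorem now follows by taking expectations.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:certificate}, Lemma~\ref{lem:deferred} and~\eqref{eq:small} give
\[
\OPT/2\le\big(2+k^{1/t}q\big)\E[Y]\le4\E[Y],
\]
which is Step~2. By Lemma~\ref{lem:imitate},
\[
\E_{\ALG}[\val(\calS)]\ge\frac{1-1/e}{8}\cdot\OPT\ge\frac{\OPT}{13}.
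\]
The algorithm sorts the elements once and performs $k$ scans, each with at most $n$ independence queries. Appendix~\ref{app:coins} checks that, after rounding the rates, the random choices can be made with fair coins in worst-case polynomial time and the ratio remains at least $1/13$.
\end{proof}

\appendix

\section{Implementation with fair coins}\label{app:coins}

Recall that $L$ is the least positive integer with $2^L\ge k$. All values $T\ge L$ give rate $1$, so fewer than $L$ fair coins determine $q_T$.

Let $b=\lceil\log_2(20k)\rceil$, and round every rate up to a multiple of $2^{-b}$. For $\tau<L$, the rounded rate is $m/2^b$, where $m\le 2^b$ is the least positive integer with $km^\tau\ge2^{(b+1)\tau}$. Binary search finds $m$ in time polynomial in $b$, and each element can then be sampled with $b$ fair coins.

The analysis uses the rates only through~\eqref{eq:small} and~\eqref{eq:large}. Rounding up preserves~\eqref{eq:large}, since neither factor on its left side decreases. As $q_\tau\ge1/k$, each rate grows by a factor of at most $1.05$, so~\eqref{eq:small} holds with $2.1$ in place of $2$. The ratio becomes $(1-1/e)/8.2$, which still exceeds $1/13$.

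\section{Beyond matroids}\label{app:systems}

Let $\ell\ge1$ be an integer, and let $\calI$ be a nonempty family of subsets of $E$ that is closed under taking subsets. The pair $(E,\calI)$ is an \emph{$\ell$-system} if, for every $X\subseteq E$, the sizes of any two maximal independent subsets of $X$ are within a factor $\ell$ of each other. The matchings of a graph form a $2$-system, and an intersection of $\ell$ matroids is an $\ell$-system~\cite{KH}.

\begin{corollary}\label{cor:systems}
On every $\ell$-system, Algorithm~\ref{alg:main} is a $1/(13\ell)$-approximation.
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{cor:systems}]
The augmentation axiom was used only to prove~\eqref{eq:prefix}. By~\eqref{eq:blocked}, the set $G\cap[j]$ is a maximal independent subset of $(G\cup(O_i\setminus C))\cap[j]$. Hence $|(O_i\setminus C)\cap[j]|\le\ell\,|G\cap[j]|$.

Let $\phi_i$ send the $m$-th smallest element of $O_i\setminus C$ to the $\lceil m/\ell\rceil$-th smallest element of $G$. Then $\phi_i(x)\le x$, and every element of $G$ has at most $\ell$ preimages. The rest of the proof of Lemma~\ref{lem:certificate} gives
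\[
\OPT/2\le\ell\,Y+p(C)+\ell\,k^{1/t}\,p(C\cap R).
\]
The right side is at most $\ell$ times the right side of Lemma~\ref{lem:certificate}. The other three lemmas are unchanged, so the ratio drops by a factor of at most $\ell$.
\end{proof}

\end{document}
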